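\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\let\emptyset\varnothing

\begin{document}

\begin{center}
{\Large\bfseries Rectangular cables, Reidemeister torsion\\[2pt] and the Turaev coproduct in dimension three}
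\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We extend the Turaev coproduct from framed surfaces to all framed three-dimensional cobordisms. For integers $m,n$ with $mn\le0$, we construct a map from the HOMFLY skein module of a cobordism to the tensor product of its skein modules of ranks $m$ and $n$. The map is a finite state sum on a Heegaard surface. It is compatible with gluing and it quantizes twisted Reidemeister torsion. We then prove that this range of parameters is exact: there is no such extension for ranks of equal sign, and no counital extension for generic ranks.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
The HOMFLY skein module $\Sk(M)$ of an oriented $3$-manifold is spanned by isotopy classes of framed oriented links, subject to
\begin{equation}\label{homfly}
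L_+-L_-=z\,L_0,\qquad (L\text{ with a positive kink})=a\,L,\qquad L\sqcup\bigcirc=\delta\,L,
\end{equation}
where $z=q-q^{-1}$ and $z\delta=a-a^{-1}$. Our coefficients are rational functions of $q$ with no pole at $q=1$. One thinks of $a$ as $q^t$ for a generic rank $t$. Each integer $k$ gives a quotient $\Sk_k(M)$ in which $a=q^k$. It is the $\GL_k$ skein module if $k\ge0$, and the skein module of an odd vector space of dimension $-k$ if $k<0$.

For a surface $S$, stacking makes $\Sk(S)=\Sk(S\times I)$ an algebra. Jaeger \cite{Jae} found a state sum expressing the HOMFLY polynomial of rank $t_1+t_2$ through those of ranks $t_1$ and $t_2$, and Turaev carried it over to surfaces.

\begin{theorem*}[\cite{Tur}]
For a framed surface $(S,f)$, Jaeger's state sum defines a coassociative algebra morphism $\Delta_f\colon\Sk(S)\to\Sk(S)\otimes\Sk(S)$.
\end{theorem*}

G\'omez Garc\'ia \cite{GG} explains this theorem by parabolic restriction. He realises $\Sk(S)\otimes\Sk(S)$ as a defect skein module on which $\Sk(S)$ acts. It follows that $\Delta_f$ extends to tangles and is compatible with cutting and gluing surfaces.

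Both results concern cylinders $S\times I$. On the Heegaard surface of a general $3$-manifold, Jaeger's sum is not invariant when a strand slides over a handle. In this paper we repair this failure, and we determine the ranks for which a repair is possible.

\subsection{The coproduct of a cobordism}
Our cobordisms go from a surface $S_-$ to a surface $S_+$, possibly with boundary, and each of their components meets both ends. Every compact connected oriented $3$-manifold underlies a framed cobordism, after removing a ball if it is closed (Section \ref{cobordisms}). We write $\doteq$ for equality up to a factor $\pm q^k$. For maps, this factor does not depend on the argument. The following is proved in Section \ref{invariance}.

\begin{theorem}\label{main}
Let $m,n\in\Z$ with $mn\le0$. Every framed cobordism $M$ determines, up to $\doteq$, a linear map
\[
\Delta_M^{m,n}\colon\Sk(M)\to\Sk_m(M)\otimes\Sk_n(M)
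\]
with the following properties.
\begin{enumerate}
\item[(i)] For the cylinder over a framed surface $(S,f)$, it is the specialisation of $\Delta_f$.
\item[(ii)] For a composite $M=M'\cup_SM''$ and links $L'\subset M'$, $L''\subset M''$,
\[
\Delta_M^{m,n}(L'\cup L'')\doteq\Delta_{M'}^{m,n}(L')\cup\Delta_{M''}^{m,n}(L'').
\]
\end{enumerate}
In particular it is a map of $(\Sk(S_+),\Sk(S_-))$-bimodules, the two algebras acting on the target through their Turaev coproducts.
\end{theorem}

On a cylinder our formula is Jaeger's sum itself, and (ii) is the multiplicativity of \cite{Tur,GG}. In general we replace each attaching curve by $|mn|$ parallel arcs, all of which are forced to change colour. Invariance under slides comes from the fact that no partition of $|mn|+1$ fits in a rectangle with sides $|m|$ and $|n|$.

\subsection{Reidemeister torsion}
At $q=1$, an element of $\Sk_m(M)\otimes\Sk_n(M)$ can be evaluated on representations $\rho_1,\rho_2$ of $\pi_1M$ of dimensions $|m|,|n|$. Put $\chi_1=\sgn(m)\tr\rho_1$ and $\chi_2=\sgn(n)\tr\rho_2$.

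\begin{theorem}\label{torsion}
Let $M$ be connected and $mn<0$. The value of $\Delta_M^{m,n}(L)$ at $(\rho_1,\rho_2)$ is
\[
\pm\,\tau(\rho_1\otimes\rho_2^*)\prod_{K\subset L}\bigl(\chi_1(K)+\chi_2(K)\bigr),
\]
where $K$ runs over the components of $L$ and $\tau$ is the Reidemeister torsion of $(M,S_-)$. If $M$ is irreducible and is neither a ball nor a solid torus, then it is taut as a sutured manifold if and only if $\Delta_M^{m,n}(\emptyset)$ is non-zero at some pair of unitary representations, for some $m,n$ with $mn<0$.
\end{theorem}

\subsection{The range of the parameters}
One would like Theorem \ref{main} for all ranks, and above all for generic ones. We prove that both statements are false. By a \emph{coproduct of ranks $(m,n)$} on $M$ we mean a bimodule map $\Sk(M)\to\Sk_m(M)\otimes\Sk_n(M)$ which kills every local relation killed by Jaeger's sum in these ranks. When $mn>0$, such a map factors through $\Sk_{m+n}(M)$. The counit is the projection to $\Sk_0(M)$, which is the ground ring.

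\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $m,n\in\Z$. All framed cobordisms with $H_*(M,S_-;\Q)=0$ have a coproduct of ranks $(m,n)$ which is non-zero at $q=1$ if and only if $mn\le0$.
\item[(ii)] There is a framed cobordism for which no bimodule map $\Sk(M)\to\Sk(M)\otimes\Sk(M)$ is counital.
\item[(iii)] Let $M$ be connected and irreducible. If the elements $\Delta_M^{m,n}(\emptyset)$ are, up to $\doteq$, the specialisations of a single element of $\Sk(M)\otimes\Sk(M)$, then $M$ is a cylinder.
\end{enumerate}
\end{theorem}

\subsection{Outlook}
The closest three-dimensional construction is that of Ekholm, Longhi, Park and Shende \cite{ELPS}. They count holomorphic curves to map the skein module of $M$ to that of a Lagrangian branched cover in $T^*M$; see also Park's count of flow loops \cite{Par}. A trivial double cover of this kind requires a closed $1$-form without zeros, whereas we allow critical points.

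Our use of Heegaard diagrams, with vector fields singular at base points, follows Kuperberg \cite{Kup}, and the cables play the role of his integrals. L\'opez Neumann \cite{LN} obtained twisted torsion from such a construction applied to an exterior algebra. Theorem \ref{torsion} is a skein-valued deformation of his formula. For $|mn|=1$ and the empty link, our states are the generators counted in \cite{FJR}. The special role of rectangular partitions for $\mathfrak{gl}(m|n)$ goes back to Berele and Regev \cite{BR}.

We do not claim coassociativity beyond cylinders. Among three non-zero ranks two have the same sign, so Theorem \ref{sharp} prevents even its formulation. We expect it to reappear after localising the target at the torsion, but we do not prove this.

\section{Background}

\subsection{Skein modules of integer rank}\label{ranks}
Let $R=\Q[q]_{(q-1)}$. Tensor products are over $R$, and $\Sk(M)$ is a module over $R[a^{\pm1},\delta]/(z\delta-a+a^{-1})$. We use the same notation for skein modules of tangles with fixed ends.

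The Hecke algebra $H_r$ is the $R$-span of the braids on $r$ strands modulo the first relation in \eqref{homfly}. Non-zero quantum integers are units of $R$, so $H_r$ is a product of matrix algebras, its \emph{blocks}, indexed by the partitions of $r$. A partition is \emph{forbidden in rank $k$} if it has more than $k$ rows, for $k\ge0$, or more than $-k$ columns, for $k\le0$. We obtain $\Sk_k(M)$ by setting $a=q^k$ and $\delta=(q^k-q^{-k})/z$, and killing all skeins that contain an element of a forbidden block.

Let $U_k$ be the natural representation of $U_q(\mathfrak{gl}_k)$ if $k\ge0$, and that of $U_{q^{-1}}(\mathfrak{gl}_{-k})$, placed in odd degree, if $k<0$. By quantum Schur--Weyl duality \cite{Jim}, the kernel of the action of $H_r$ on $U_k^{\otimes r}$ is the sum of the forbidden blocks. A skein in a ball becomes an element of some $H_r$ after its ends are moved. Hence it vanishes in rank $k$ exactly when its Reshetikhin--Turaev evaluation on $U_k$ does. In particular, \emph{the rank $k$ skein modules of a ball are torsion-free}.

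A representation $\rho\colon\pi_1M\to\GL_{|k|}(\C)$ defines a linear form on $\Sk_k(M)$, the \emph{value at $\rho$}. It sends $q$ to $1$ and a link to $\prod_K\sgn(k)\tr\rho(K)$.

\subsection{Jaeger's state sum}
Let $F$ be an oriented surface with a nowhere-zero vector field $f$. Let $T$ be an oriented tangle diagram on $F$, with the blackboard framing and with a colour $1$ or $2$ at each end. A \emph{state} $s$ extends these colours to the edges of $T$. At every crossing, either both strands keep their colours, or
\begin{center}
the over-strand changes from $2$ to $1$ and the under-strand from $1$ to $2$.
\end{center}
A crossing of the second kind is a \emph{cut}. Smoothing the cuts leaves a diagram $s_i$ of each colour $i$. Put
\begin{equation}\label{jaeger}
J_f(T)=\sum_s\Bigl(\prod_{\text{cuts }x}\sgn(x)\,z\Bigr)\,\kappa_1^{\rot_f(s_1)}\kappa_2^{\rot_f(s_2)}\;s_1\otimes s_2,
\qquad\kappa_1=a_2^{-1},\quad\kappa_2=a_1.
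\end{equation}
Here $a_i,\delta_i$ are the parameters of the $i$th factor, and $\rot_f$ counts anticlockwise turns of the tangent relative to $f$. To make it an integer, we fix at each end a rotation from the tangent to $f$. Other choices multiply all terms by the same monomial.

\begin{proposition}[\cite{Jae,Tur}]\label{local}
For diagrams in a disc with fixed coloured ends, $J_f$ is invariant under Reidemeister moves II and III. It satisfies \eqref{homfly} with $a=a_1a_2$ and $\delta=a_2^{-1}\delta_1+a_1\delta_2$.
\end{proposition}

This is the matrix form of the restriction functor of \cite[Section 3.3]{GG}. On links, $J_f=\Delta_f$. In ranks $(m,n)$ with $mn>0$, its value on a crossing is the block form of the braiding of $U_{m+n}=U_m\oplus U_n$, so it kills the relations of $\Sk_{m+n}$.

\subsection{Framed cobordisms}\label{cobordisms}
A \emph{cobordism} is a compact oriented $3$-manifold with
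\[
\partial M=\overline{S_-}\cup(\partial S_-\times I)\cup S_+,
\]
each component of which meets both $S_-$ and $S_+$. A \emph{framing} is an oriented trivialisation of $TM$ which is constant along the intervals of $\partial S_-\times I$ and whose third vector is the upward normal along $S_\pm$. Its first vector frames $S_\pm$.

A framing exists if $S_+$ and $S_-$ meet each component of $\partial M$ in surfaces of equal Euler characteristic. Indeed, the horizontal plane field on $\partial M$ then has Euler class zero, and a section trivialises $TM|_{\partial M}$. This differs from a global trivialisation by a map $\partial M\to SO(3)$. Such maps are classified by $H^1(\partial M;\Z/2)$, so rotating the section makes the map null-homotopic. The condition holds, for example, if we divide each boundary component of a $3$-manifold into two diffeomorphic halves.

A \emph{Heegaard presentation} $(\Sigma,\alpha,\beta)$ describes $M$ as $\Sigma\times I$ with $2$-handles attached along disjoint curves $\alpha_i\times0$ and disjoint curves $\beta_j\times1$. We use the relative Reidemeister--Singer theorem: presentations exist, and any two are related by ambient isotopies, isotopies of the curves, handle slides and stabilisations. See \cite[Section 4]{GK} and \cite[Section 2]{Juh}.

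\section{Rectangular cables}

When $mn=0$, we define $\Delta_M^{m,n}$ as the projection to $\Sk_{m+n}(M)$, and Theorem \ref{main} is clear. Until the end of Section \ref{invariance} we fix $mn<0$ and work in ranks $(m,n)$. Thus
\[
\kappa_1=q^{-n},\qquad\kappa_2=q^m.
\]
Put $N=|mn|$. The partitions allowed in both ranks are those contained in a rectangle $\lambda$ with $N$ boxes.

\begin{lemma}\label{vanishing}
Let $T$ consist of $N+1$ parallel, coherently oriented strands in a disc, passing over some transverse strands. Suppose that all $N+1$ start with colour $2$ and end with colour $1$. Then $J_f(T)=0$. The same holds for under-strands going from colour $1$ to colour $2$.
\end{lemma}

\begin{proof}
Let $p\in H_{N+1}$ be the sum of the central idempotents of the blocks allowed in rank $n$. A braid with a single colour at one end has only one state, which is monochrome. So inserting $p$ at the start of the strands does not change $J_f(T)$. By Proposition \ref{local} we may move $p$ to their other end. There it has colour $1$ and vanishes, because no partition of $N+1$ is allowed in both ranks. The second statement is proved in the same way.
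\end{proof}

Fix a primitive idempotent $e\in H_N$ in the block $\lambda$. A \emph{$\lambda$-strand} is a cable of $N$ strands carrying $e$.

\begin{lemma}\label{determinant}
\begin{enumerate}
\item[(i)] A positive crossing between a $\lambda$-strand and an ordinary strand equals the negative one times $\kappa_1^2$ in colour $1$, and times $\kappa_2^{-2}$ in colour $2$.
\item[(ii)] In either colour, two systems of $\lambda$-strands in a $3$-manifold with the same ends and null-homologous difference agree up to $\doteq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local identities can be checked on representations, by Section \ref{ranks}. The image of $e$ in $U_m^{\otimes N}$ is the line $\det^{|n|}$. Its double braiding with $U_m$ is $q^{2\sgn(m)|n|}=q^{-2n}$. Exchanging $m$ and $n$ completes (i).

The self-braiding, twist and dimension of these lines are all $\doteq1$. Hence crossing changes, changes of framing, oriented saddles, births and deaths of $\lambda$-strands only produce factors $\pm q^k$. These moves relate any two homologous systems.
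\end{proof}

\section{State sums on Heegaard surfaces}

Fix a presentation $(\Sigma,\alpha,\beta)$ of a framed cobordism $M$. Orient the curves and choose base points $o_i\in\alpha_i$ and $p_j\in\beta_j$ away from their intersections.

\subsection{Adapted vector fields}
Let $\Sigma_\beta$ be the complement of thin annuli around the $\beta_j$. Flowing upwards identifies it with $S_+$ minus some discs, which we call \emph{caps}.

\begin{definition}
A vector field $f_+$ on $\Sigma$ is \emph{adapted} to $\beta$ if:
\begin{enumerate}
\item[(a)] its zeros are the points $p_j$, each of index $-2$;
\item[(b)] on $\Sigma_\beta$, it is homotopic rel $\partial\Sigma$ to the field framing $S_+$;
\item[(c)] away from its zeros, the trivialisation of $TM$ given by $f_+$ and the normal of $\Sigma$ is homotopic rel $\partial\Sigma$ to the framing of $M$.
\end{enumerate}
Fields $f_-$ adapted to $\alpha$ are defined likewise, using the $o_i$ and $S_-$.
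\end{definition}

\begin{lemma}\label{fields}
\begin{enumerate}
\item[(i)] Adapted fields $f_+$ exist. Up to homotopy, any two differ by an even number of full turns across each $\beta_j$.
\item[(ii)] An adapted field remains adapted after a handle slide which keeps the base points.
\item[(iii)] There is a unique $\xi\in H_1(\Sigma,\{o_i,p_j\})$ such that
\begin{equation}\label{euler}
\rot_{f_+}(\gamma)-\rot_{f_-}(\gamma)=2\,\xi\cdot\gamma
\end{equation}
for all closed curves and proper arcs $\gamma$ missing the base points. It satisfies $\partial\xi=\sum o_i-\sum p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the field of $S_+$ on $\Sigma_\beta$. Each annulus replaces two caps, so by Poincar\'e--Hopf the field extends over it with one zero of index $-2$. As the indices are even, the obstruction to (c) lies in $H^1(\Sigma,\partial\Sigma;\Z/2)$. It vanishes on $\Sigma_\beta$, which is joined to $S_+$ by a product region. Hence it is dual to a sum of curves $\beta_j$, and a full turn across each of them removes it.

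Two adapted fields differ by a class in $H^1(\Sigma,\partial\Sigma;\Z)$, which is even by (c). Its half vanishes in the torsion-free group $H^1(\Sigma_\beta,\partial\Sigma;\Z)$ by (b). So the half is dual to a combination of the $\beta_j$.

(ii) The slide takes place in a pair of pants $Q$ made of two annuli and a band. We claim that, given (a), condition (b) follows from its restriction to $\Sigma_\beta\setminus Q$. The restricted condition shows that $f_+$ extends over the cap on the outer side of each annulus. By (a), it then extends over the cap on the inner side. The two inner caps and the band form a disc in $S_+$, and on a disc a nowhere-zero field is determined up to homotopy by its boundary values. This proves the claim. The restricted condition is the same before and after the slide.

(iii) The angle between the two fields is a class in
\[
H^1(\Sigma\setminus\{o_i,p_j\},\partial\Sigma)\cong H_1(\Sigma,\{o_i,p_j\}).
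\]
It is even by (c), and this group is torsion-free. A small anticlockwise circle around a zero of index $-2$ has rotation number $3$. So the left side of \eqref{euler} is $2$ around $p_j$ and $-2$ around $o_i$, which gives $\partial\xi$.
\end{proof}

In particular, $\alpha$ and $\beta$ have the same number $d$ of curves.

\subsection{The state sum}
Let $\Sigma^\circ$ be $\Sigma$ minus small discs around the base points. Let $A_i$ and $B_j$ be the cables of $N$ parallel arcs along $\alpha_i\cap\Sigma^\circ$ and $\beta_j\cap\Sigma^\circ$. We colour their ends so that
\begin{center}
the strands of $B_j$ go from $2$ to $1$, and those of $A_i$ go from $1$ to $2$.
\end{center}
For a link diagram $L$ on $\Sigma^\circ$, let $T(L)$ be the diagram with the $B_j$ on top, $L$ in the middle and the $A_i$ at the bottom. We also consider diagrams $T$ obtained from $T(L)$ by rerouting strands while keeping their ends.

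In a state of $T$, colour $1$ leaves $\Sigma^\circ$ at the $p_j$ and enters at the $o_i$. Colour $2$ does the opposite. We close the state up with \emph{tails}: a system of $\lambda$-strands representing $\xi$ in colour $1$, and one representing $-\xi$ in colour $2$. The tails run vertically inside the removed discs, and then entirely below or entirely above the diagram.

Each of the $Nd$ strands of the $B_j$ is the over-strand of some cut. So we can divide \eqref{jaeger} by $z^{Nd}$ term by term. This defines two elements of $\Sk_m(M)\otimes\Sk_n(M)$:
\[
J^+(T)=z^{-Nd}J_{f_+}(T)\ \text{ with tails below},\qquad
J^-(T)=z^{-Nd}J_{f_-}(T)\ \text{ with tails above}.
\]
By Lemma \ref{determinant}(ii), the choice of tails matters only up to $\doteq$. The target may have torsion, so the following needs an argument.

\begin{lemma}\label{divided}
The sums $J^\pm$ are invariant under Reidemeister moves II and III in $\Sigma^\circ$. They satisfy the kink relation, Lemma \ref{vanishing}, and all local relations among strands of $L$ that $J_f$ satisfies.
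\end{lemma}

\begin{proof}
Put $\epsilon=1$ on the strands of the $B_j$ and $\epsilon=0$ on the others. Give a cut $x$ the weight $\sgn(x)z^{1-\epsilon(\mathrm{over})+\epsilon(\mathrm{under})}$, which lies in $R$. Along an arc, the number of cuts passed over minus the number passed under equals the initial colour minus the final colour. So the new weights produce exactly the divided sums.

For the same reason, in a disc with fixed coloured ends the new weights multiply the local sum by a power of $z$ depending only on those ends. Local identities therefore persist, since the skein modules of a ball are torsion-free.
\end{proof}

\begin{lemma}\label{compare}
As functions of $T$, we have $J^+\doteq J^-$.
\end{lemma}

\begin{proof}
Draw all tails along one chain representing $\xi$. By Lemma \ref{determinant}(i), raising the tails of colour $i$ through $s_i$ multiplies the skein by $\kappa_i^{2\xi\cdot s_i}$. So the term of $s$ in $J^-$ is its term in $J^+$ times
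\[
\prod_{i=1,2}\kappa_i^{\,\rot_{f_-}(s_i)-\rot_{f_+}(s_i)+2\xi\cdot s_i}.
\]
By \eqref{euler}, each exponent is, up to a constant, the value on $s_i$ of an exact $1$-cochain. It depends only on $\partial s_i$, which is the same for all $T$ and $s$.
\end{proof}

\subsection{Sliding over handles}

\begin{lemma}\label{slide}
Suppose that $T$ contains the cable $B_j$, lying over every strand it meets. Then $J^+(T)$ is unchanged when another strand is
\begin{enumerate}
\item[(i)] replaced by its band sum with a push-off of $\beta_j$, where the band misses $B_j$ and both band and push-off lie over the strands they meet;
\item[(ii)] moved across $p_j$, from a crossing under the end of $B_j$ to a crossing under its start.
\end{enumerate}
The same holds for $J^-$, $A_i$ and $o_i$, with over and under exchanged.
\end{lemma}

\begin{proof}
(i) By Reidemeister moves we may assume that the band is short, has no crossings and lies beside $p_j$. The move then replaces a short arc by a long arc $\ell$ running along the whole of $B_j$. If $\ell$ is oriented against $B_j$, the move is undone, up to Reidemeister moves, by a move in which the new arc is oriented like $B_j$. So we may assume that $\ell$ is oriented like $B_j$.

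The arc $\ell$ is an over-strand at all its crossings, so its colour cannot increase. Consider the states in which it goes from $2$ to $1$, and fix the colours outside a thin rectangle around $B_j\cup\ell$. These states sum to zero by Lemma \ref{vanishing}.

In the remaining states $\ell$ has constant colour and no cuts. They correspond bijectively to the states of $T$, with the same cuts. Corresponding skeins are isotopic in $M$ across the handle of $\beta_j$, because $\ell$ lies above the other strands and above the tails. Their rotation numbers agree, because the two arcs are isotopic across a cap over which $f_+$ extends without zeros.

(ii) Let a strand cross under the end of $B_j$. Apply (i) to it once on each side of the cable, using bands beside $p_j$. The new strand follows one side of $B_j$ from start to end, crosses under it, and returns along the other side. On each side it has a kink, where the push-off passes over the original strand. The two push-offs have opposite orientations, so the kinks have opposite signs and cancel by Lemma \ref{divided}. What remains is a finger lying under $B_j$ and over everything else. Reidemeister moves retract it to a crossing under the start of $B_j$.

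The proof for $J^-$ is symmetric.
\end{proof}

\begin{proposition}\label{descends}
The assignments $L\mapsto J^\pm(T(L))$ define linear maps
\[
J^\pm\colon\Sk(M)\to\Sk_m(M)\otimes\Sk_n(M)
\]
which kill every local relation killed by $J_f$.
\end{proposition}

\begin{proof}
By general position, every link and every local relation in $M$ can be moved into $\Sigma^\circ\times I$. An isotopy in $M$ decomposes into framed Reidemeister moves of $T(L)$, passages across base points and slides over handles. By Lemmas \ref{divided} and \ref{slide}, each of these preserves at least one of $J^+$ and $J^-$. By Lemma \ref{compare} it preserves both. Lemma \ref{divided} gives the relations.
\end{proof}

\section{The classical limit}

Suppose that $M$ is connected and $d\ge1$. Represent $\xi$ by $d$ paths, going from $p_i$ to $o_i$. Let $W=\rho_1\otimes\rho_2^*$, a local system of rank $N$, and identify its fibres at $p_i$ and $o_i$ along these paths.

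For $x\in\alpha_i\cap\beta_j$, let $W_x$ be the parallel transport from $o_i$ to $x$ along $\alpha_i$ and then to $p_j$ along $\beta_j$. The block matrix
\[
D_{ji}=\sum_{x\in\alpha_i\cap\beta_j}\sgn(x)\,W_x
\]
is the only differential $C^1\to C^2$ in the cellular cochain complex of $(M,S_-)$. So $\tau(W)=\det D$ is the Reidemeister torsion, normalised by $\xi$. It is non-zero exactly when $H^*(M,S_-;W)=0$.

\begin{proposition}\label{limit}
Let $\dim\lambda$ be the dimension of the representation $\lambda$ of $\mathfrak S_N$. The value of $J^+(L)$ at $(\rho_1,\rho_2)$ is
\[
\pm\Bigl(\frac{N!}{\dim\lambda}\Bigr)^{d}\,\tau(W)\prod_{K\subset L}\bigl(\chi_1(K)+\chi_2(K)\bigr).
\]
\end{proposition}

\begin{proof}
Only states with exactly $Nd$ cuts survive at $q=1$. Every strand of every cable must be cut. So such a state consists of a bijection between the strands of the $A_i$ and those of the $B_j$, a crossing for each matched pair, and a colour for each component of $L$. The last choice gives the product over $K$.

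A cut at $x$ produces a path of colour $1$ from $o_i$ to $p_j$, and a path of colour $2$ from $p_j$ to $o_i$. They are inverse up to homotopy, since $\alpha_i$ and $\beta_j$ bound discs in $M$. Together they contribute $\sgn(x)W_x$.

Each pair of tails contributes the rank one projector $\Pi=e\otimes e^*$ of $W^{\otimes N}$. Exactly one of the two colours is odd, so each bijection is counted with its sign. Write $\Alt_r=\sum_{\omega\in\mathfrak S_r}\sgn(\omega)\,\omega$. The value for the empty link is then
\[
\pm\tr\bigl(\Pi^{\otimes d}\circ\Alt_{Nd}\circ D^{\otimes Nd}\bigr).
\]
Here the trace is taken on $(W^{\oplus d})^{\otimes Nd}$, and the $i$th copy of $\Pi$ includes the projection to the $i$th summand.

Since $\dim W^{\oplus d}=Nd$, we have $\Alt_{Nd}\circ D^{\otimes Nd}=\det D\cdot\Alt_{Nd}$. In the remaining trace, only permutations preserving the $d$ groups of $N$ factors contribute. It therefore equals $\tr(\Pi\circ\Alt_N)^d$. At $q=1$, write $e\omega e=\mu(\omega)e$, so that $\mu$ is a diagonal matrix coefficient of $\lambda$. Schur orthogonality gives
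\[
\tr(\Pi\circ\Alt_N)=\sum_{\omega\in\mathfrak S_N}\mu(\omega)\mu(\omega^{-1})=\frac{N!}{\dim\lambda}.\qedhere
\]
\end{proof}

\section{The coproduct of a framed cobordism}\label{invariance}

\subsection{Independence of the presentation}
Present $D^2\times I$ by a one-holed torus with two curves meeting once, with sign $\pm$. Then $J^+(\emptyset)$ is a scalar $\nu_\pm\in R$. It is a unit by Proposition \ref{limit}.

\begin{theorem}\label{independent}
Up to $\doteq$, the map $\Delta_M^{m,n}:=\nu_+^{-d}J^+$ depends only on the framed cobordism $M$.
\end{theorem}

\begin{proof}
We may assume that $M$ is connected. By Lemma \ref{compare}, for each choice it suffices to treat one of $J^\pm$. By symmetry it suffices to treat one family of curves.

\emph{Vector fields.} The sum $J^+$ depends on $f_-$ only through $\xi$. By Lemma \ref{fields}(i), changing $f_-$ adds copies of the $\alpha_i$ to the tails. Placed below everything else, these bound discs in $M$, so they contribute factors $\pm q^k$.

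\emph{Isotopies and base points.} Carry $\beta$, the $p_j$ and $f_+$ along a generic ambient isotopy of $\Sigma$. Keep $L$, $\alpha$, the $o_i$ and $f_-$ fixed, and let the tails follow. The diagram changes by Reidemeister moves, by passages of strands under some $p_j$, and by passages of strands over some $o_i$. By Lemma \ref{slide}(ii), the second kind preserves $J^+$ and the third preserves $J^-$. This also shows that the positions of the base points are irrelevant.

\emph{Handle slides.} Slide $\beta_1$ over $\beta_2$. By Lemma \ref{fields}(ii) we may keep the fields and the tails. The new cable is obtained by applying Lemma \ref{slide}(i) to the strands of $B_1$, one at a time.

\emph{Orientations, for $d\ge2$.} Any curve $\beta_1$ can be joined to another one, say $\beta_2$, by an arc with interior disjoint from $\beta$. A neighbourhood of their union is a pair of pants. Let $c_1,c_2,c_3$ be its oriented boundary curves, with $\beta_i=\epsilon_ic_i$ for $i=1,2$. Three handle slides give
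\[
(\epsilon_1c_1,\epsilon_2c_2)\to(-\epsilon_1c_3,\epsilon_2c_2)\to(-\epsilon_1c_3,-\epsilon_2c_1)\to(\epsilon_1c_2,-\epsilon_2c_1).
\]
The sums do not depend on the numbering of the curves. So we may replace $(\epsilon_1,\epsilon_2)$ by $(-\epsilon_2,\epsilon_1)$. Iterating reaches all four choices of signs.

\emph{Stabilisations.} Stabilise in a disc $U\subset\Sigma$ which misses the diagram and the tails. Up to homotopy, $f_+$ is $f_-$ turned twice across $\xi$, so we may assume that $f_+=f_-$ on $U$. Insert in $U$ the model defining $\nu_\pm$, with its fields and tails. The resulting fields are adapted. The new states are pairs consisting of an old state and a state of the model, and the latter lies in a ball disjoint from the former. So $J^+$ is multiplied by $\nu_\pm$.

Stabilising $D^2\times I$ twice and reversing one curve gives $\nu_+^2\doteq\nu_+\nu_-$. Hence $\nu_-\doteq\nu_+$, and $\nu_+^{-d}J^+$ is invariant under both kinds of stabilisation. Independence of the orientations for $d=1$ now follows by stabilising.
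\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
The formula is Proposition \ref{limit}, which also shows that $\nu_+=\pm N!/\dim\lambda$ at $q=1$. Friedl and Kim \cite[Theorem 1.1]{FK} prove that an irreducible balanced sutured manifold, other than a ball or a solid torus, is taut if and only if $H_1(M,S_-;\rho)=0$ for some unitary $\rho$. This vanishing is equivalent to $\tau(\rho^*)\ne0$, and the last assertion follows.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), take $d=0$ and $f_+=f_-=f$.

For (ii), let $M'$ lie above $S$ and $M''$ below. We regard $\Sigma'$ as $S$ with a tube attached above for each curve of $\alpha'$, and $\Sigma''$ as $S$ with a tube attached below for each curve of $\beta''$. We may assume that the feet of each family of tubes miss the feet, diagram and tails of the other presentation. Attaching all the tubes gives a presentation $(\Sigma,\alpha'\cup\alpha'',\beta'\cup\beta'')$ of $M$. The diagram $T(L'\cup L'')$ is $T'=T(L')$ laid over $T''=T(L'')$.

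Extend the field of $S$ over each tube, with a zero of index $-2$ at its base point. As in Lemma \ref{fields}(i), we can arrange that (c) holds on the tube relative to its ends. This gives a field $f_0$ on $\Sigma$, and adapted fields $f'_-$ on $\Sigma'$ and $f''_+$ on $\Sigma''$. We may take $f'_+$ to be $f'_-$ turned twice across $\xi'$, and $f''_-$ to be $f''_+$ turned back twice across $\xi''$. Applying these two modifications separately to $f_0$ gives adapted fields $f_+$ and $f_-$ on $\Sigma$, with $\xi=\xi'+\xi''$.

Consider a state, and sum the initial minus the final colour over all arcs of $T'$. The result is $Nd'-Nd'=0$. A cut within $T'$ contributes $0$ to this sum, while a cut between $T'$ and $T''$ contributes $1$. So there are no cuts between the two diagrams, and the states are the pairs $(s',s'')$.

In $J^+$, the state $s'$ has its rotation weight for $f'_+$. Up to a constant, $s''$ has its rotation weight for $f''_+$ times $\prod_i\kappa_i^{2\xi'\cdot s''_i}$. By Lemma \ref{determinant}, this last factor is absorbed by raising the tails along $\xi'$ above $s''$. Thus
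\[
J^+(L'\cup L'')\doteq J^+(L')\cup J^+(L''),
\]
and (ii) follows since $d=d'+d''$. When $M'$ or $M''$ is a cylinder, the empty link in it shows that the constant factor may be taken to be $1$. This is the bimodule property.
\end{proof}

\begin{remark}
The construction and the proof of Theorem \ref{independent} apply unchanged to tangles with coloured ends on $\partial\Sigma$, since \eqref{euler} also holds for proper arcs. Presentations, adapted fields and states all glue along the vertical boundary. So the compatibility with cutting surfaces in \cite{GG} persists: after a vertical cut, $\Delta_M^{m,n}$ is recovered by summing over the colours of the new ends.
\end{remark}

\section{Obstructions in the remaining ranks}

In this section we extend scalars from $\Q$ to $\C$ and prove Theorem \ref{sharp}.

\subsection{First-order symbols}
Let $M$ be a framed cobordism whose underlying manifold is a handlebody $F\times I$. This product structure need not be related to $S_\pm$. Let $\mathcal P$ be the polynomial ring with a variable $\chi(\gamma)$ for each conjugacy class of $\pi_1M$, including the trivial one. For a link with a diagram on $F$, put $\chi(L)=\prod_K\chi(K)$ and
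\[
\sigma(L)=\chi(L)+\frac z2\sum_{\text{crossings }x}\sgn(x)\,\chi(L_x)\ \in\ \mathcal P[z]/z^2,
\]
where $L_x$ is the smoothing at $x$. In a Reidemeister move II the two new terms cancel, and in a move III the three terms are preserved. The relations \eqref{homfly} hold with $a=1+\frac z2\chi(1)$ and $\delta=\chi(1)$. So $\sigma$ is defined on $\Sk(M)$.

Let $\cO_k$ be the ring of invariant functions on $\mathrm{Hom}(\pi_1M,\GL_{|k|})$. It receives $\mathcal P$ through $\chi=\sgn(k)\tr$.

\begin{lemma}\label{symbol}
The symbol induces an isomorphism $\Sk_k(M)/z^2\cong\cO_k[z]/z^2$.
\end{lemma}

\begin{proof}
On braids, $\sigma$ comes from the algebra isomorphism $H_r/z^2\to\C[\mathfrak S_r][z]/z^2$ sending a positive crossing to the transposition plus $z/2$. This preserves blocks, as it is the identity modulo $z$. So $\sigma$ descends to $\Sk_k(M)$ by classical Schur--Weyl duality.

Modulo $z$ it is an isomorphism, because $\cO_k$ is generated by traces subject only to the antisymmetriser identities \cite{Pro1,Pro2}. The target is free over $\C[z]/z^2$, so the lemma follows.
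\end{proof}

Let $w$ be a complex combination of knots in the collars of $S_+$ and $S_-$, and let $\bar w$ be the corresponding combination of conjugacy classes. By the formula for $\sigma$, it acts on symbols as
\[
\chi(\bar w)+z\,(X_w+E_w).
\]
The derivation $X_w$ comes from crossings between $w$ and the link, and sends variables to linear forms. In particular, it gives the same vector field in ranks $k$ and $-k$. The quadratic form $E_w(\chi)$ comes from self-crossings.

Modulo $z^2$, the coproduct of $w$ acts as $w\otimes1+1\otimes w+z\,C_w$. The function $C_w(\chi_1,\chi_2)$ is \emph{bilinear}, since it comes from the states with one cut and from $\kappa_1=1-\frac z2\chi_2(1)$, $\kappa_2=1+\frac z2\chi_1(1)$.

Let $\Phi$ be a bimodule map from $\Sk(M)$ to a tensor product of two skein modules, of generic or integer ranks. Let $g$ be the constant term of $\sigma\Phi(\emptyset)$. Wherever $\chi_1(\bar w)=\chi_2(\bar w)=0$, we obtain
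\begin{equation}\label{ward}
\sigma\Phi(w\cdot\emptyset)=z\Bigl(X_wg+\bigl(E_w(\chi_1)+E_w(\chi_2)+C_w(\chi_1,\chi_2)\bigr)g\Bigr),
\end{equation}
with $X_w$ acting on both tensor factors.

\subsection{Generic ranks}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $F$ be the union of a pair of pants $Q$ and a one-holed torus, glued along a circle. Take $M=F\times I$ and $S_+=Q\times\{0,1\}$. Both ends have Euler characteristic $-2$, so $M$ can be framed.

Let $K\subset Q\times I$ have a diagram with one crossing, whose smoothing consists of curves $u,v$ around two different boundary circles. Push $K$ into the collars of the two components of $S_+$, and let $w$ be the difference of the resulting knots. Then $w\cdot\emptyset=0$, so $\bar w=0$ and $E_w=0$.

Seen from the two sides, the over-strand and the under-strand of $K$ are exchanged. Hence
\[
C_w=\pm\bigl(\chi_1(u)\chi_2(v)-\chi_1(v)\chi_2(u)\bigr)+\text{terms containing the trivial class},
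\]
which is non-zero. Equation \eqref{ward} reads $X_wg=-C_wg$ in $\mathcal P\otimes\mathcal P$. Since $X_w$ preserves degrees and $C_w$ has degree $2$, this forces $g=0$. A counital map would have $g=1$ at $\chi_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Fix a representation $\rho$. Evaluate the given element at $\rho_1=\rho^{\oplus k}$, with $n=-1$ and $\rho_2$ trivial. The result is a polynomial in $k$. Its absolute value is $1$ for $k=0$, and is $|\tau(\rho)|^k$ for $k\ge1$ by Theorem \ref{torsion}. This forces $|\tau(\rho)|=1$.

Thus $(M,S_-)$ is acyclic for every representation. If $M$ is a ball, then $S_-$ is a disc and we are done. Otherwise $M$ is taut by \cite[Corollary 3.2]{FK}. By \cite[Lemma 2.7]{FK}, a taut sutured manifold which is neither a ball nor a product has $H_1(M,S_-;\rho)\ne0$ for some unitary $\rho$. So $M$ is a cylinder.
\end{proof}

\subsection{Ranks of equal sign}
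Take a solid torus with core $x$, and divide its boundary into two annuli by two curves that wind twice along $x$. Attach a $1$-handle $I\times I\times I$ joining the two curves, with its top in $S_+$ and its bottom in $S_-$. Choose a framing of the resulting cobordism $M$. Its ends are one-holed tori, and for a suitable generator $y$,
\[
\pi_1M=\langle x,y\rangle,\qquad\pi_1S_+=\langle x^2,y\rangle,\qquad\pi_1S_-=\langle x^2,Y\rangle,\qquad Y=yx.
\]
By excision, $(M,S_-)$ has the twisted cohomology of a M\"obius band relative to its boundary. So $H_*(M,S_-;\Q)=0$, and $\tau(W)=0$ exactly when $x$ has the eigenvalue $-1$ on $W$.

\begin{proposition}\label{equal}
If $mn>0$, every bimodule map $\Phi\colon\Sk_{m+n}(M)\to\Sk_m(M)\otimes\Sk_n(M)$ vanishes at $q=1$.
\end{proposition}

\begin{proof}
We compare $\Phi$ with $\Delta_M^{m,-n}$. Let $r=|m|+|n|$ and
\[
h=\det\bigl(\tr(yx^{2i+2j})\bigr)_{0\le i,j<r}\in\cO_{m+n}.
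\]
Fix $\rho=\rho_1\oplus\rho_2$ such that $h(\rho)\ne0$, the eigenvalues of $\rho(x^2)$ are distinct, and $\rho_1(Y)$, $\rho_2(Y)$ have no common eigenvalue. Generic diagonal representations satisfy these conditions, so they define a dense open set of pairs. Let $P$ be the characteristic polynomial of $\rho(x)$, and let $\mathfrak a\subset\C[\pi_1M]$ be the two-sided ideal generated by $P(x)^3$.

Consider a map $\Psi$ with target of ranks $(m,\pm n)$, and let $g_\Psi$ be the constant term of $\sigma\Psi(\emptyset)$. Call $\Psi$ \emph{tame} if there is a class function $\phi$ vanishing on $\mathfrak a$ such that, at $\rho$,
\begin{equation}\label{tame}
\sigma\Psi(K)=g_\Psi\cdot\sigma(K)(\chi_1+\chi_2)+z\,\phi(K)\qquad\text{for every knot }K.
\end{equation}

\emph{Step 1: $\Phi$ is tame.} By Lemma \ref{symbol}, it acts on symbols as $\Phi_0+z\Phi_1$. Let $\cO_\partial\subset\cO_{m+n}$ be generated by the traces of elements of $\pi_1S_+$ and $\pi_1S_-$. Boundary knots act by their traces plus $z$ times first-order differential operators. So the bimodule property makes $\Phi_0$ linear over $\cO_\partial$, and makes $\Phi_1$ a differential operator of order at most $2$ over $\cO_\partial$.

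When $x^2$ has distinct eigenvalues, we can write $x=\sum_{j<r}c_jx^{2j}$, with
\[
\tr(Yx^{2i})=\sum_{j<r}c_j\tr(yx^{2i+2j}).
\]
By Cramer's rule and density, $hx$ is a polynomial in $x^2$ with coefficients in $\cO_\partial$. Hence $\cO_{m+n}[h^{-1}]=\cO_\partial[h^{-1}]$. The maximal ideal $\mathfrak m$ of $\rho$ is therefore generated by $\mathfrak m\cap\cO_\partial$. It follows that, at $\rho$, $\Phi_0$ is evaluation times $g_\Phi$, and $\Phi_1$ kills $\mathfrak m^3$.

By Cayley--Hamilton, $P(x)$ is a polynomial in $x$ with coefficients in $\mathfrak m$. So $\chi(\mathfrak a)\subset\mathfrak m^3$, and \eqref{tame} holds with $\phi(\gamma)=\Phi_1(\chi(\gamma))(\rho)$.

\emph{Step 2: $\Delta_M^{m,-n}$ is tame.} By Theorem \ref{torsion}, equation \eqref{tame} defines a number $\phi(K)$. By the same theorem and \eqref{homfly}, this number is unchanged by crossing changes and changes of framing. So $\phi$ is a class function.

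Fix $\gamma\in\pi_1M$. For $k\ge1$, represent $\gamma x^k$ by a knot $K_k$ which makes $k$ turns of a spiral on a fixed thin ribbon and closes up along a fixed arc. Modulo $z^2$, a state has at most one cut with $K_k$ as over-strand. If it has one, then $K_k$ changes colour at exactly two points, and only the value of the state at $q=1$ matters. If it has none, then $K_k$ is monochrome. The first-order terms involving $K_k$ then come from its rotation number, which is affine in $k$, and from smoothing one crossing in the definition of $\sigma$.

Thus every term of $\phi(\gamma x^k)$ singles out at most two points of $K_k$. In both projections, to $\Sigma$ and to $F$, the crossings on the ribbon repeat on each turn or on each pair of turns. With $Z=\rho(x)$, it follows that $\phi(\gamma x^k)$ is a finite sum of expressions
\[
\Lambda(Z^k),\qquad\sum_{1\le i\le k}\Lambda(Z^i\otimes Z^{k-i}),\qquad\sum_{1\le i<j\le k}\Lambda(Z^i\otimes Z^{j-i}\otimes Z^{k-j}),
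\]
where the linear forms $\Lambda$ do not depend on $k$. Each expression is a matrix coefficient of the $k$th power of a block triangular matrix with at most three diagonal blocks, all annihilated by $P$. So $\phi(\gamma xP(x)^3)=0$. As $\gamma$ is arbitrary, $\phi$ vanishes on $\mathfrak a$.

\emph{Step 3: comparison.} Suppose that $\bar w$ is represented by an element of $\mathfrak a$. For a tame bimodule map, \eqref{ward} and \eqref{tame} give, at $\rho$,
\[
X_wg_\Psi=\bigl(E_w(\chi_1+\chi_2)-E_w(\chi_1)-E_w(\chi_2)-C_w(\chi_1,\chi_2)\bigr)\,g_\Psi.
\]
The bracket is bilinear in $(\chi_1,\chi_2)$. Passing from $\Phi$ to $\Delta_M^{m,-n}$ changes the sign of $\chi_2$, keeps $X_w$, and replaces $g_\Phi$ by $\pm\tau$. Therefore
\begin{equation}\label{casimir}
X_w(g_\Phi\,\tau)=0\quad\text{at }\rho.
\end{equation}

\emph{Step 4: choice of $w$.} The conditions on $\rho$ allow us to choose polynomials $p$ and $b=\sum_{k\ge1}b_kT^k$ with
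\[
p(x^2)\equiv x\pmod{P(x)^3},\qquad b(\rho_1(Y))=1,\qquad b(\rho_2(Y))=0.
\]
Let $w=w_--w_+$, where $w_-$ represents $\sum_k\frac{b_k}{k}Y^k$ in $S_-$ and $w_+$ represents $\sum_k\frac{b_k}{k}(y\,p(x^2))^k$ in $S_+$. Then $\bar w$ is represented in $\mathfrak a$.

As in Step 1, the functions in $\chi_i(\mathfrak a)$ vanish to third order at $\rho$. Every element of $\pi_1M$ is congruent modulo $\mathfrak a$ to a combination of elements of $\pi_1S_-$. So $X_w$ is determined at $\rho$ by its values on the functions $\chi_i(v)$, where $v$ is a knot in the collar of $S_-$.

On the $i$th factor, the commutator of the actions of $w$ and $v$ is
\[
z\bigl(X_w\chi_i(v)-X_v\chi_i(\bar w)\bigr),
\]
and the second term vanishes at $\rho$. On the other hand, $w_+$ commutes with $v$, and the skein relation computes the commutator of $w_-$ and $v$. Up to an overall sign, we get
\[
X_w\chi_i(v)=\sum_{u\in Y\cap v}\sgn(u)\,\chi_i\bigl(b(Y_u)\,v_u\bigr)\quad\text{at }\rho,
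\]
where $Y_u$ and $v_u$ are the loops based at $u$. This equals $(Y\cdot v)\chi_1(v)$ for $i=1$, and $0$ for $i=2$. Hence $X_w$ is, at $\rho$, a non-zero multiple of the generator of the $\C^\times$-action
\[
\rho_1(x)\mapsto\mu\,\rho_1(x),\qquad\rho_1(y)\mapsto\mu^{-1}\rho_1(y),\qquad\rho_2\text{ fixed}.
\]

By \eqref{casimir} and density, $g_\Phi\tau$ is constant on the orbits of this action. Every orbit contains a point at which $x$ has the eigenvalue $-1$ on $\rho_1\otimes\rho_2^*$, that is, a zero of $\tau$. So $g_\Phi\tau=0$. The representation variety is irreducible and $\tau\ne0$, so $g_\Phi=0$. By Step 1, $\Phi_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
If $mn>0$, Proposition \ref{equal} gives a counterexample. If $mn=0$, the projection to $\Sk_{m+n}(M)$ is a coproduct which is non-zero at $q=1$. If $mn<0$, then $\Delta_M^{m,n}$ is a coproduct by Theorem \ref{main} and Proposition \ref{descends}. By Theorem \ref{torsion}, $\Delta_M^{m,n}(\emptyset)$ has the value $\pm|H_1(M,S_-;\Z)|^{|mn|}\ne0$ at the trivial representations.
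\end{proof}

\end{document}
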